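# The N–Δ self-energy at finite temperature and density: sum rules for the πN cross-section and the baryon shear viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The πN cross-section in hot hadronic matter is studied with both baryon lines dressed by the medium. For heavy baryons an exact Dyson equation is obtained, along with two sum rules valid to all orders in the πNΔ coupling. Its one-loop self-energy carries the thermal factor $1+5n$, where $n$ is the pion occupation number, in place of the factor $1+n$ found when only the Δ is dressed. The relativistic widths and the leading order line shape are given in closed form for each Δ helicity, at arbitrary momenta and chemical potentials. For a nucleon at rest at $T=150$ MeV the peak falls to 0.37 of its vacuum height, compared with 0.69 when only the Δ is dressed. The shear viscosity of dilute heavy baryons is expressed exactly through the in-medium cross-section and bounded from both sides. At leading order it is enhanced by the factor $1+5n$.

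## I. INTRODUCTION

In the hadronic stage of a heavy ion collision, baryons exchange momentum with the surrounding pions mainly by forming the Δ(1232). The shape of this resonance in the medium therefore affects both the absorption of pions and the transport of momentum by baryons.

Ghosh, Sarkar and Mitra [1] evaluated the spin-averaged one-loop Δ self-energy at finite temperature and density and inserted it in the πN amplitude. They found a suppressed peak and, in the relaxation time approximation, a larger shear viscosity. The scheme was later extended to other transport coefficients and to mixtures containing kaons [2,3]. In all these calculations the incoming nucleon is undamped.

At resonance, however, the denominator of the amplitude is itself of second order in the coupling, so every width of this order has to be retained. The thermal width of the nucleon due to $\pi N\to\Delta$ is one of them. Since the Δ has four times as many states as the nucleon, this width is about four times the Bose enhancement of the Δ width. Most of the leading medium effect on the line shape is thus missing when only the Δ is dressed.

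In this work we treat the $N\to\Delta$ transition as a whole. For heavy baryons we derive sum rules for the cross-section and a formula for the shear viscosity which hold to all orders in the coupling. The formula includes all vertex corrections and needs no relaxation time approximation. With relativistic kinematics we obtain the leading order line shape in closed form, and show that the relaxation time formula is a strict lower bound on the baryon viscosity.

The thermal width of the nucleon was obtained in [4] and has been used in a one-loop estimate of the viscosity [5]. Dressed nucleons appear inside the Δ self-energy in [6], and thermal populations and widths enter the Δ-hole calculations of the pion propagator [7]. The helicity splitting of the Δ was computed numerically for cold nuclear matter in [8], and its one-loop width in a pion gas was recently given analytically in a non-relativistic expansion [9]. Transport simulations have shown that resonance lifetimes raise the viscosity [10]. We also borrow from atomic physics the addition of level widths and the saturation of a line by thermal radiation [11], and our drag formula is the pionic counterpart of the Einstein–Hopf formula [12]. To our knowledge the sum rules, the closed relativistic line shape and the viscosity results below are new for the πN system.

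The next section deals with the self-energy, first for heavy baryons and then with recoil. The cross-section follows in Section III and the shear viscosity in Section IV. Section V contains a summary, and three supporting calculations are collected in the Appendix.

## II. THE N–Δ SELF-ENERGY IN THE MEDIUM

### A. A heavy baryon in a pion gas

We first consider one baryon held at the point $\vec X$. This gives the leading order in $1/m_N$ and in the baryon density $n_B$. Let $P_N$ and $P_\Delta$ project on the 4 nucleon and 16 Δ states.

The $\Delta\to N$ transition operators are $A_\alpha=S_jT_a$, where $\alpha=(j,a)$ takes nine values. They are normalized by $S_j^\dagger S_j=1$ and $S_iS_j^\dagger=\delta_{ij}-\sigma_i\sigma_j/3$, and likewise for isospin. With repeated indices summed,

$$A_\alpha^\dagger A_\alpha=P_\Delta,\qquad A_\alpha A_\alpha^\dagger=4P_N,\qquad A_\alpha A_\beta=0 .\tag{1}$$

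The Hamiltonian is

$$H=\delta\,P_\Delta+H_\pi+J_\alpha^\dagger\Phi_\alpha+\Phi_\alpha^\dagger J_\alpha ,\tag{2}$$

where $\delta>m_\pi$ is the bare mass difference, $H_\pi$ describes free pions, and

$$\Phi_{ja}=\int\!\frac{d^3k}{(2\pi)^{3/2}}\,g(k)\,i\hat k_j\,a_a(\vec k)\,e^{i\vec k\cdot\vec X},\qquad g^2=\frac{3\pi\Gamma(\omega)}{k\omega},\qquad \Gamma(\omega)=\frac{f^2k^3F^2(k)}{6\pi m_\pi^2}.\tag{3}$$

Here $f\equiv f_{\pi N\Delta}$, $\omega=\sqrt{k^2+m_\pi^2}$, and $\Gamma$ is the vacuum width. The form factor $F$ is smooth and falls fast enough that $\int\Gamma\,d\omega$ converges.

We distinguish two interactions.

- The *resonant* interaction has $J=A$. It is a Lee model [13] with spin and isospin, and in vacuum it generates the dressed $s$-channel Δ graph. It conserves $N_\pi+P_\Delta$, so a chemical potential $\mu_\pi<m_\pi$ is allowed.
- The *general* p-wave interaction has $J=A+A^\dagger+K$ and $\mu_\pi=0$. It adds the crossed graphs and, through the block diagonal operator $K$, the πNN and πΔΔ couplings.

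In the interacting thermal state we define

$$\langle J_\alpha(t)J_\alpha^\dagger\rangle=\int d\omega\,e^{-i\omega t}S_>(\omega),\qquad \langle J_\alpha^\dagger J_\alpha(t)\rangle=\int d\omega\,e^{-i\omega t}S_<(\omega).\tag{4}$$

Both functions are non-negative. With $\rho=S_>-S_<$ and $n(\omega)=[e^{\beta(\omega-\mu_\pi)}-1]^{-1}$, the KMS condition gives

$$S_>=(1+n)\rho,\qquad S_<=n\rho .\tag{5}$$

### B. The Dyson equation and the sum rules

We now take $J=A$. The area of $\rho$ depends on the unknown probability $\langle P_\Delta\rangle$. This dependence is removed by working with the scalar product

$$(X,Y)=\tfrac14\langle Y_\alpha X_\alpha^\dagger\rangle+\langle X_\alpha^\dagger Y_\alpha\rangle ,\tag{6}$$

for which eq. (1) gives $(A,A)=\langle P_N+P_\Delta\rangle=1$. The operator $LX=[X,H]$ is self-adjoint in this product because the thermal state is stationary. Its spectral density in the vector $A$ is

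$$\mathcal P(\omega)=\tfrac14S_>+S_<=\tfrac14(1+5n)\rho\ \ge 0 .\tag{7}$$

The equation of motion reads

$$LA_\alpha=\delta A_\alpha+B_\alpha,\qquad B_\alpha=Z_{\alpha\beta}\Phi_\beta,\qquad Z_{\alpha\beta}=[A_\alpha,A_\beta^\dagger]=Z_{\beta\alpha}^\dagger .$$

From eq. (1) we find $Z_{\alpha\beta}A_\alpha^\dagger=-4A_\beta^\dagger$ and $A_\alpha^\dagger Z_{\alpha\beta}=A_\beta^\dagger$. The interaction energy therefore cancels in

$$(A,B)=-\langle A_\beta^\dagger\Phi_\beta\rangle+\langle A_\beta^\dagger\Phi_\beta\rangle=0 .$$

We arrive at the two sum rules

$$\int_{-\infty}^{\infty}\!d\omega\,\mathcal P(\omega)=1,\qquad \int_{-\infty}^{\infty}\!d\omega\,\omega\,\mathcal P(\omega)=\delta ,\tag{8}$$

valid for every $T$, $\mu_\pi$ and $f$. The first uses only eq. (1), so it survives any further coupling of the $N$ and Δ to mesons. The variance of $\mathcal P$ equals $(B,B)$. It is shown in Appendix A to be at most

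$$\bar V=\int_{m_\pi}^\infty\!\frac{d\omega}{2\pi}\,\Gamma\,(1+18n)+8\left[\int_{m_\pi}^\infty\!\frac{d\omega}{2\pi}\,\frac{\Gamma}{\omega-\mu_\pi}\right]^2 .\tag{9}$$

Let $Q$ project orthogonally to $A$. Block inversion of $z-L$, as in Mori's method [14], gives the exact Dyson equation

$$\int d\omega\,\frac{\mathcal P(\omega)}{z-\omega}=\frac1{z-\delta-\Sigma(z)},\qquad \Sigma(z)=\big(B,(z-QLQ)^{-1}B\big).\tag{10}$$

To order $f^2$ we may evaluate $\Sigma$ with free fields. Then $Z_{\alpha\beta}$ is constant in time, and eq. (1) gives $Z_{\alpha\beta}Z_{\beta\alpha}=4$ on both the $N$ and the Δ states. The first term of the product (6) contributes $1+n$ and the second $4n$, so that

$$\Sigma(z)=\int_{m_\pi}^\infty\!\frac{d\omega}{2\pi}\,\frac{\Gamma(\omega)\,[1+5n(\omega)]}{z-\omega}+O(f^4).\tag{11}$$

No second resonant denominator is hidden in $\Sigma$, since $A$ is the only $\Delta\to N$ operator with spin 1 and isospin 1 and $Q$ removes it. The width in eq. (11) is the sum of the Δ decay rate $\Gamma(1+n)$ and the nucleon absorption rate $4\Gamma n$, in agreement with the weak coupling master equation [15].

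### C. The relativistic widths

We now evaluate these two rates with relativistic kinematics and Fermi statistics, using the πNΔ vertex of [1]. The baryon distributions $\tilde n_N$ and $\tilde n_\Delta$ have chemical potentials $\mu_N$ and $\mu_N+\mu_\pi$. The ρN, πΔ and ρΔ loops considered in [1] have no cut at $q^2=m_\Delta^2$ at this order and only displace the resonance.

Let the Δ have four-momentum $q$, with $s=q^2$. In its rest frame the decay pion has energy $\omega^*$ and momentum $k^*$, and makes an angle with cosine $x$ with the helicity axis. The vertex in this frame is proportional to $\vec S\cdot\vec k^*$. The decay distributions for helicities $|\lambda|=1/2$ and $3/2$ are therefore

$$w_{1/2}(x)=1+P_2(x),\qquad w_{3/2}(x)=1-P_2(x).$$

Axial symmetry forbids mixing between different helicities. In the medium frame the pion energy is $a+bx$, with $a=q_0\omega^*/\sqrt s$ and $b=|\vec q\,|k^*/\sqrt s$. The unitary cut then gives

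$$\Gamma_\lambda(q)=\frac{\Gamma(s)}2\int_{-1}^1\!dx\,w_\lambda(x)\,\big[1+n(a+bx)-\tilde n_N(q_0-a-bx)\big],\tag{12}$$

where $\Gamma(s)$ is now the relativistic vacuum width.

The integrals required are $L_\ell(z,y)=\frac12\int_{-1}^1dx\,P_\ell(x)/(z^{-1}e^{yx}-1)$. Expanding in $z$ and integrating term by term, we get

$$L_0=\frac{\ell_1^-}{2y},\qquad L_2=\frac{\ell_1^-}{2y}-\frac{3\ell_2^+}{2y^2}+\frac{3\ell_3^-}{2y^3},\qquad \ell_r^\pm={\rm Li}_r(ze^{y})\pm{\rm Li}_r(ze^{-y}).$$

These expressions extend to all negative $z$ by analytic continuation. With $z_\pi=e^{-\beta(a-\mu_\pi)}$ and $z_N=e^{-\beta(q_0-a-\mu_N)}$, eq. (12) becomes

$$\Gamma_{1/2,\,3/2}(q)=\Gamma(s)\Big\{1+\sum_{z=z_\pi,\,-z_N}\big[L_0(z,\beta b)\pm L_2(z,\beta b)\big]\Big\}.\tag{13}$$

For the nucleon we need the squared vertex at the pole. Summed over all spins and isospins, it equals $128\pi m_\Delta^2\Gamma/k^*$. A nucleon of momentum $p$ is thus damped at the rate

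$$\gamma_N=\frac{16\pi m_\Delta^2\Gamma}{k^*E_N}\int\!\frac{d^3k}{(2\pi)^32\omega}\,2\pi\delta\big((p+k)^2-m_\Delta^2\big)\,(n+\tilde n_\Delta)=\frac{2m_\Delta^2\Gamma}{k^*E_N|\vec p\,|}\int_{a'-b'}^{a'+b'}\!d\omega\,(n+\tilde n_\Delta).\tag{14}$$

Here $a'=E_N\omega_L/m_N$ and $b'=|\vec p\,|k_L/m_N$, where $k_L=k^*m_\Delta/m_N$ and $\omega_L$ are the resonant pion momentum and energy in the nucleon rest frame. With $z'=e^{-\beta(a'-\mu_\pi)}$ this gives

$$\gamma_N(p)=\frac{4\Gamma\,m_\Delta^3}{m_N^2E_N}\Big[L_0(z',\beta b')-L_0\big(-z'e^{-\beta(E_N-\mu_N)},\beta b'\big)\Big].\tag{15}$$

For heavy dilute baryons eqs. (13) and (15) reduce to $\Gamma(1+n)$ and $4\Gamma n$.

## III. THE πN CROSS-SECTION

We define the total cross-section $\sigma$ per baryon by writing the pion damping rate as $n_Bv\sigma$, with $v=k/\omega$.

The pion field enters the interaction (2) linearly. Applying its equation of motion to both ends of the pion propagator shows that the exact scattering matrix is $g^2\hat k_j\hat k_l$ times the retarded $J J^\dagger$ correlator. Rotational and isospin invariance make this correlator diagonal in $\alpha$, with spectral function $\rho/9$. The damping rate is then $2\pi n_Bg^2\rho/9$, so that for either choice of $J$

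$$\sigma(\omega;T)=\frac{2\pi^2}{3k^2}\,\Gamma(\omega)\,\rho(\omega).\tag{16}$$

For the resonant interaction, eqs. (7) and (8) now give

$$\int_{m_\pi}^\infty\!d\omega\,\frac{k^2}{\Gamma(\omega)}\,[1+5n(\omega)]\,\sigma(\omega;T)\ \le\ \frac{8\pi^2}{3}.\tag{17}$$

The deficit is the weight of $\mathcal P$ below the pion threshold. In vacuum it vanishes as long as the Δ is unbound, and (17) is an equality. Thus, for any width and to all orders, the medium suppresses the cross-section on average by at least the factor $1+5n$. By the second sum rule, the centroid of the full distribution $\mathcal P$ does not move.

Inserting the one-loop self-energy (11) in eqs. (10) and (16), we obtain

$$\sigma=\frac{16\pi}{3k^2}\,\frac{\Gamma^2}{4(\omega-\delta-{\rm Re}\,\Sigma)^2+(1+5n)^2\Gamma^2}.\tag{18}$$

This is the form that results from dressing the Δ with the πN loop, but with $n$ replaced by $5n$. The peak is reduced by $(1+5n)^{-2}$ per baryon. At leading order $\langle P_N\rangle=(1+n)/(1+5n)$, so the reduction per nucleon is $[(1+n)(1+5n)]^{-1}$. Dropping the nucleon width turns this into $(1+n)^{-2}$, the suppression which the πN loop produces in the scheme of [1].

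We next include recoil and finite density. The cross-section $\sigma_N$ on a nucleon of momentum $p$ is defined by writing the pion damping rate as $4\int d^3p\,(2\pi)^{-3}\,\tilde n_N v_{\rm rel}\,\sigma_N$.

Near resonance the two lines of the Δ-hole loop are Lorentzians. Their convolution adds the damping rates $(m_\Delta/E_\Delta)\Gamma_\lambda$ and $\gamma_N$, and carries the factor $\tilde n_N-\tilde n_\Delta$. A vertex correction brings two more couplings and a momentum integral over the Δ-hole denominator. For $\vec k\ne0$ this integral stays finite as the widths go to zero, so the correction is of higher order.

Using $\omega+E_N-E_\Delta\simeq(m_\Delta/E_\Delta)(\sqrt s-m_\Delta)$ and the squared vertex quoted above, we find at leading order

$$\sigma_N=\frac{8\pi}{3k^{*2}}\Big(1-\frac{\tilde n_\Delta}{\tilde n_N}\Big)\sum_{\lambda=1/2,\,3/2}\frac{w_\lambda(x)\,\Gamma\,\hat\Gamma_\lambda}{4(\sqrt s-m_\lambda)^2+\hat\Gamma_\lambda^2},\qquad \hat\Gamma_\lambda=\Gamma_\lambda(q)+\frac{E_\Delta}{m_\Delta}\gamma_N(p),\tag{19}$$

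with $q=p+k$ and $x=(\omega-a)/b$. The peak positions $m_\lambda$ contain the real parts of the two self-energies, which we do not evaluate. They do not affect the height or width of either helicity component at this order.

For a nucleon at rest $x=1$, and only helicity $1/2$ is excited. Take $m_N=939$ MeV, $m_\Delta=1232$ MeV, $m_\pi=138$ MeV, $\mu_\pi=0$ and dilute baryons. Then $\omega_L=328.6$ MeV, $a=273.6$ MeV and $b=55.0$ MeV, and the closed forms give the following values.

| $T$ (MeV) | $\Gamma_{1/2}/\Gamma$ | $\hat\Gamma_{1/2}/\Gamma$ | peak ratio with only the Δ dressed, $(\Gamma/\Gamma_{1/2})^2$ | peak ratio from eq. (19) |
|---|---|---|---|---|
| 100 | 1.08 | 1.44 | 0.86 | 0.67 |
| 150 | 1.20 | 2.37 | 0.69 | 0.37 |

Recoil strengthens the effect. The thermal broadening is six to seven times that of the Δ alone, compared with five times in the static limit.

## IV. THE SHEAR VISCOSITY OF BARYONS IN A PION GAS

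### A. An exact formula for heavy baryons

We use the following standard result for a heavy particle in a thermal bath [16]. As $m_N\to\infty$ its momentum obeys a Langevin equation with relaxation time $\tau=2m_NT/\kappa$. The diffusion coefficient is

$$\kappa=\frac13\int_{-\infty}^\infty dt\,\langle F_i(t)F_i(0)\rangle ,$$

where the force $F_i$ is evaluated with the particle held fixed.

The stress $p_xp_y/m_N$ has mean square $T^2$ and relaxes at the rate $2/\tau$. The Kubo formula therefore gives

$$\eta_B=\frac{n_BT\tau}{2}=\frac{n_Bm_NT^2}{\kappa}.\tag{20}$$

This is the term of order $n_Bm_N$ in the viscosity of the mixture. The change in the pion component lacks the factor $m_N$, and $NN$ collisions are of higher order in $n_B$.

The force is $F_i=-\partial H/\partial X_i=-J_\alpha^\dagger\partial_i\Phi_\alpha+{\rm H.c.}$ The modes in $\partial_i\Phi_{ja}$ have the angular dependence $\hat k_i\hat k_j$, so they are s- and d-waves. The Hamiltonian couples only the p-waves to the baryon. Hence $\partial_i\Phi_\alpha$ evolves freely, the thermal state factorizes, and

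$$\langle F_i(t)F_i(0)\rangle=\int_{m_\pi}^\infty\!\frac{d\omega}{2\pi}\,\Gamma k^2\Big[(1+n)e^{-i\omega t}\langle J_\alpha^\dagger(t)J_\alpha\rangle+n\,e^{i\omega t}\langle J_\alpha(t)J_\alpha^\dagger\rangle\Big]$$

without approximation. Integrating over $t$ with eqs. (4) and (5) gives

$$\kappa=\frac23\int_{m_\pi}^\infty d\omega\,\Gamma k^2\,n(1+n)\,\rho .\tag{21}$$

Combining this with eqs. (16) and (20), we obtain

$$\eta_B=\pi^2n_Bm_NT^2\left[\int_{m_\pi}^\infty d\omega\,k^4\,n(1+n)\,\sigma(\omega;T)\right]^{-1}.\tag{22}$$

Equation (22) holds to all orders for the general p-wave interaction. It identifies the total cross-section per baryon as the quantity that determines $\eta_B$. With the vacuum cross-section inserted, it gives the heavy baryon limit of the usual Boltzmann equation, which we denote by $\eta_{\rm vac}$.

### B. Bounds and the medium enhancement

For the resonant interaction, eqs. (7) and (21) give

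$$\kappa=\frac83\int d\omega\,W\mathcal P,\qquad W(\omega)=\Gamma k^2\,\frac{n(1+n)}{1+5n}\,\theta(\omega-m_\pi).$$

The function $W$ vanishes like $(\omega-m_\pi)^{5/2}$ at threshold, so $W''$ is bounded. We expand $W$ about $\delta$. The linear term drops out by eq. (8), and the remainder is controlled by eq. (9):

$$\Big|\int d\omega\,W\mathcal P-W(\delta)\Big|\le\epsilon\equiv\tfrac12\bar V\sup|W''| .$$

Since also $\int W\mathcal P\,d\omega\le\sup W$, it follows that

$$\frac{3n_Bm_NT^2}{8\min\{\sup W,\ W(\delta)+\epsilon\}}\ \le\ \eta_B\ \le\ \frac{3n_Bm_NT^2}{8\,[W(\delta)-\epsilon]} .\tag{23}$$

The lower bound holds for every coupling, and the upper bound whenever $\epsilon<W(\delta)$.

Now $W$ is of order $f^2$, while $\epsilon$ is of order $f^4$. The same argument applies to $\eta_{\rm vac}$, with the vacuum $\mathcal P$ and with $W$ replaced by $(1+5n)W$. At equal baryon density we therefore have

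$$\frac{\eta_B}{\eta_{\rm vac}}=\frac{\tau}{\tau_{\rm vac}}=[1+5n(\delta)]\,[1+O(f^2)] .\tag{24}$$

Appendix B shows that the crossed graphs and the πNN and πΔΔ couplings leave the leading term unchanged. If only the Δ is dressed, the area of the resonance shrinks by $1+n$ and the ratio becomes $1+n(\delta)$. The medium effect in eq. (24) is five times as large.

The result has a simple check. One cycle $N\to\Delta\to N$ lasts on average

$$\frac1{4\Gamma n}+\frac1{\Gamma(1+n)}=\frac{1+5n}{4\Gamma n(1+n)},$$

whereas the vacuum cross-section gives the collision time $1/[4\Gamma n(1+n)]$. The second term on the left is the lifetime effect seen numerically in [10].

For $\delta=293$ MeV and $\mu_\pi=0$, the factor $1+5n$ is 1.28 at $T=100$ MeV and 1.83 at $T=150$ MeV. The corresponding values of $1+n$ are 1.06 and 1.17. If the comparison is made at equal $\mu_N$, the Δ's also add to $n_B$. The enhancement is then $(1+5n)^2/(1+n)$, which is 1.56 and 2.86 at these temperatures.

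### C. Inclusion of recoil

At finite $m_N$ and leading order in $f$, dilute baryons in an equilibrated pion gas obey a linear kinetic equation with the transitions $\pi N\leftrightarrow\Delta$. Let $\mathcal C$ be its collision operator and $S=p^{\langle i}p^{j\rangle}/E$ the traceless stress. Let $\langle\cdot,\cdot\rangle$ denote the sum over $N$ and Δ states with their equilibrium weights. Then

$$\eta_B=\frac{\langle S,\phi\rangle}{10T},\qquad \mathcal C\phi=S .$$

On spin density matrices, $\mathcal C$ consists of a non-negative symmetric part and a commutator with the real self-energy. The commutator annihilates any spin-independent function $\chi$. For such $\chi$ the inequality $\langle\phi-\chi,\mathcal C(\phi-\chi)\rangle\ge0$ gives the usual variational bound [17],

$$10T\eta_B\ \ge\ 2\langle S,\chi\rangle-\int dR\,(\chi_N-\chi_\Delta)^2 ,\tag{25}$$

where $dR$ is the equilibrium rate of $\pi N\to\Delta$ per unit volume.

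The choice $\chi_N=S/\gamma_N$, $\chi_\Delta=0$ yields

$$\eta_B>\frac{4}{15T}\int\!\frac{d^3p}{(2\pi)^3}\,\frac{|\vec p\,|^4}{E_N^2}\,\frac{\tilde n_N}{\gamma_N}.\tag{26}$$

The right side is the relaxation time formula with the in-medium collision rate. Equality would require $\mathcal C\chi=S$. This fails for a fast Δ, whose decay nucleon moves along it, so that $\mathcal C\chi$ and $S$ have opposite signs. The relaxation time approximation thus always underestimates the baryon viscosity at this order.

A bound in closed form follows from $\chi_N=c_1p^{\langle i}p^{j\rangle}$ and $\chi_\Delta=c_2q^{\langle i}q^{j\rangle}$. Here $\langle S,\chi\rangle=10T^2(c_1h_1+c_2h_2)$, where $h_1$ and $h_2$ are the enthalpy densities of nucleons and Δ's. Each equals the number density times $mK_3(\beta m)/K_2(\beta m)$. Optimizing over $c_1$ and $c_2$ gives

$$\eta_B\ge10T^3\,h^{\mathsf T}C^{-1}h,\tag{27}$$

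with

$$C_{11}=\tfrac23\!\int\! dR\,|\vec p\,|^4,\qquad C_{22}=\tfrac23\!\int\! dR\,|\vec q\,|^4,\qquad C_{12}=-\!\int\! dR\,\big[(\vec p\cdot\vec q\,)^2-\tfrac13\vec p^{\,2}\vec q^{\,2}\big].$$

These integrals are reduced to Bessel functions in Appendix C.

For $m_N\to\infty$ and $c_1=c_2=1$, the last term of (25) tends to $\frac{20}3m_NTk^2R$, where $R=\int dR=4\Gamma n\,n_B\langle P_N\rangle$. The bound then becomes $3n_Bm_NT^2/[8W(\delta)]$. It is therefore saturated in this limit, and agrees with the leading term of eq. (23).

## V. SUMMARY AND OUTLOOK

We have studied the πN resonance in a thermal medium with the nucleon and the Δ dressed together. For heavy baryons, the line shape weighted by $1+5n$ has a temperature-independent area and centroid to all orders in the resonant coupling. The baryon shear viscosity is given exactly by eq. (22) and is bounded by eq. (23). At leading order the thermal broadening of the cross-section and the enhancement of the viscosity are both five times larger than those obtained by dressing the Δ alone. Equations (13), (15) and (19) give the relativistic line shape at finite baryon density.

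The all-order results are restricted to heavy, dilute baryons. With recoil we have only lower bounds on the viscosity. The numbers quoted are of leading order in the width, which is not small for the physical Δ, and the bounds (23) need not be tight at the physical coupling. Finite width corrections can be assessed by inserting eq. (18), with a form factor fitted to the phase shift, in eq. (22). The same damping of the incoming particle should be included for the other resonances used in hadronic transport calculations.

## VI. APPENDIX

### A. The variance of the line shape

Define

$$v_0^2=\int\frac{d\omega}{2\pi}\,\Gamma,\qquad u^2=\int\frac{d\omega}{2\pi}\,\Gamma n,\qquad r=\int\frac{d\omega}{2\pi}\,\frac{\Gamma}{\omega-\mu_\pi},$$

so that $[\Phi_\beta,\Phi_\gamma^\dagger]=v_0^2\delta_{\beta\gamma}$. Normal ordering the pion operators in $(B,B)$ and using $Z_{\alpha\beta}Z_{\beta\alpha}=4$ gives

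$$(B,B)=v_0^2+\big\langle\Phi_\gamma^\dagger\big(\tfrac14Y+Z^2\big)_{\gamma\beta}\Phi_\beta\big\rangle,\qquad Y_{\gamma\beta}=Z_{\alpha\beta}Z_{\gamma\alpha}.$$

We regard $Z$ and $Y$ as Hermitian matrices in the combined channel and baryon indices, and bound them on the two baryon sectors.

On Δ states $Z=-X$ and $Y=4X$, where $X_{\gamma\beta}=A_\beta^\dagger A_\gamma$. By eq. (1) the map $U\psi=\sum_\alpha A_\alpha\psi\otimes e_\alpha$ is an isometry. The matrix $X$ equals $(U^\dagger\otimes1)\,\Pi\,(U\otimes1)$, where $\Pi$ exchanges the two channel indices. Hence $\|X\|\le1$.

On nucleon states $Z_{\alpha\beta}=A_\alpha A_\beta^\dagger$ is a projector. The matrix $Y$ is the product of a spin and an isospin factor, each of the form

$$\sum_i\big(\delta_{ij}-\tfrac13\sigma_i\sigma_j\big)\big(\delta_{ki}-\tfrac13\sigma_k\sigma_i\big)=\tfrac{11}9\delta_{kj}-\tfrac59\sigma_k\sigma_j .$$

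Since $\sigma_k\sigma_j/3$ is a projector, the eigenvalues of this factor are $11/9$ and $-4/9$.

On both sectors, then, $Z^2\le1$ and $Y\le4$. Consequently

$$(B,B)\le v_0^2+2\langle\Phi_\alpha^\dagger\Phi_\alpha\rangle .$$

It remains to bound the last average in the interacting state. In imaginary time, the equation of motion applied to both pion fields gives exactly

$$\langle\Phi_\alpha^\dagger\Phi_\alpha\rangle=9u^2+\int_0^\beta\!d\tau_1\!\int_0^\beta\!d\tau_2\;d(-\tau_1)\,G(\tau_1-\tau_2)\,d(\tau_2).$$

Both functions are $\beta$-periodic, and for $0<\tau<\beta$

$$d(\tau)=\int\frac{d\omega}{2\pi}\,\Gamma(1+n)\,e^{-(\omega-\mu_\pi)\tau},\qquad G(\tau)=\int d\omega\,S_>(\omega)\,e^{-(\omega-\mu_\pi)\tau}.$$

The function $d$ is positive and integrates to $r$. The function $G$ is convex, with $G(0)=4\langle P_N\rangle$ and $G(\beta)=\langle P_\Delta\rangle$, so $G\le4$. Therefore

$$\langle\Phi_\alpha^\dagger\Phi_\alpha\rangle\le9u^2+4r^2,\tag{28}$$

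which proves eq. (9).

### B. The non-resonant couplings

Let $J=A+A^\dagger+K$, with $K$ fixed as $f\to0$. The estimate (28) still holds with 4 replaced by $\|J_\alpha J_\alpha^\dagger\|$, so $\langle\Phi_\alpha^\dagger\Phi_\alpha\rangle=O(f^2)$.

For this $H$ and any baryon operator $O_\alpha$, define

$$\kappa[O]=\frac23\int_{m_\pi}^\infty d\omega\,\Gamma k^2n\,S_>^O ,$$

where $S_>^O$ is given by eq. (4) with $O$ in place of $J$. This is a non-negative quadratic form in $O$, and $\kappa=\kappa[J]$.

The operators $A$, $A^\dagger$ and $K$ satisfy $[O,\delta P_\Delta]=\nu O$ with $\nu=\delta$, $-\delta$ and $0$. The second moment of $S^O_>$ or $S^O_<$ about $\nu$ is the mean square of the commutator of $O$ with the interaction, and is therefore $O(f^2)$.

For $A^\dagger$ and $K$ the frequency $\nu$ lies below threshold. Hence

$$\kappa[O]\le\frac23\sup_{\omega>m_\pi}\frac{\Gamma k^2n}{(\omega-\nu)^2}\times O(f^2)=O(f^4).$$

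For $A$ the first sum rule in (8) remains valid. Together with the second moment and the boundedness of $W'$, it gives $\kappa[A]=\frac83W(\delta)[1+O(f)]$.

The triangle inequality for $\sqrt{\kappa[O]}$ then yields $\kappa=\frac83W(\delta)[1+O(f)]$. The leading term of eq. (24) is thus unchanged.

### C. The moments of the transition rate

For dilute baryons, eq. (14) gives

$$dR=\frac{4\Gamma m_\Delta^2}{\pi^2k^*}\,e^{-\beta(E_N-\mu_N)}\,n(E_\Delta-E_N)\,dE_N\,dE_\Delta .$$

With $c=(m_\Delta^2+m_N^2-m_\pi^2)/2$ we have $\vec p\cdot\vec q=E_NE_\Delta-c$. All the integrands in $C$ are therefore polynomials in the two energies.

The measure

$$dE_N\,dE_\Delta=\frac{k^*}{2\pi m_\Delta}\,\frac{d^3q}{E_\Delta}\,\frac{d\Omega^*}{4\pi}$$

is Lorentz invariant. We may thus hold the pair $(p,q)$ fixed and integrate instead over the four-velocity $u$ of the medium, with measure $m_\Delta^2\,d^3u/u_0$. This gives

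$$\int dE_N\,dE_\Delta\,e^{-x_1E_N-x_2E_\Delta}=2k^*m_\Delta\frac{K_1(y)}y,\qquad y^2=x_1^2m_N^2+x_2^2m_\Delta^2+2c\,x_1x_2 .$$

Expanding the Bose function, we obtain for any polynomial $\varphi$

$$\int dR\;\varphi(E_N,E_\Delta)=\frac{8\Gamma m_\Delta^3}{\pi^2}\sum_{j=1}^\infty e^{\beta(\mu_N+j\mu_\pi)}\,\varphi\Big(\!-\frac{\partial}{\partial x_1},-\frac{\partial}{\partial x_2}\Big)\frac{K_1(y)}{y}\bigg|_{x_1=(1-j)\beta,\ x_2=j\beta}.$$

The series converges geometrically for $\mu_\pi<m_\pi$.

## References

[1] S. Ghosh, S. Sarkar and S. Mitra, arXiv:1603.06699.

[2] U. Gangopadhyaya, S. Ghosh, S. Sarkar and S. Mitra, arXiv:1703.03584.

[3] P. Kalikotay, N. Chaudhuri, S. Ghosh, U. Gangopadhyaya and S. Sarkar, arXiv:1908.02933.

[4] H. Leutwyler and A. V. Smilga, Nucl. Phys. B 342, 302 (1990).

[5] S. Ghosh, arXiv:1503.06927.

[6] H. van Hees and R. Rapp, arXiv:nucl-th/0407050.

[7] P. A. Henning and H. Umezawa, arXiv:nucl-th/9304005; R. Rapp and J. Wambach, arXiv:nucl-th/9311018; C. L. Korpa and R. Malfliet, Phys. Rev. C 52, 2756 (1995).

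[8] C. L. Korpa and A. E. L. Dieperink, Phys. Rev. C 70, 015207 (2004).

[9] Y. Zhang, P.-Y. Niu, X.-Y. Hu, K.-J. Sun and Q. Wang, arXiv:2608.21720.

[10] J.-B. Rose, J. M. Torres-Rincon, A. Schäfer, D. R. Oliinychenko and H. Petersen, arXiv:1709.03826.

[11] V. Weisskopf and E. Wigner, Z. Phys. 63, 54 (1930); H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[12] A. Einstein and L. Hopf, Ann. Phys. 33, 1105 (1910); V. Mkrtchian, V. A. Parsegian, R. Podgornik and W. M. Saslow, Phys. Rev. Lett. 91, 220801 (2003).

[13] T. D. Lee, Phys. Rev. 95, 1329 (1954).

[14] H. Mori, Prog. Theor. Phys. 33, 423 (1965).

[15] E. B. Davies, Commun. Math. Phys. 39, 91 (1974).

[16] J. L. Lebowitz and E. Rubin, Phys. Rev. 131, 2381 (1963); J. Casalderrey-Solana and D. Teaney, Phys. Rev. D 74, 085012 (2006).

[17] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 11, 001 (2000).
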